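\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Detailed balance and the Gibbs condition in QCD nucleation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transition balance of Zhou {\it et al.} \cite{Zhou} is replaced by a closed, covariant kinetic equation for coexisting partons and hadrons, with any particle content and any chemical potentials. Conversions obey detailed balance, and the bag energy is exchanged by reflections from moving bubble walls. For arbitrary distributions the wall velocity is unique, the volume fraction propagates causally, the conservation laws hold, and an $H$ theorem selects the Gibbs states. With a relaxation-time collision term we prove that the entropy production bounds the violation of the Gibbs condition in any flow, and that homogeneous expansions and compressions converge to the ideal motion along the first-order line. The viscosities and the supercooling of the gluon-pion mixture are derived in closed form.
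\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Whether strongly interacting matter has a first-order phase transition at large baryon density is a central question for the heavy-ion programs at RHIC, FAIR, and NICA \cite{Bzdak}. If it has, the matter created in a collision spends part of its life as a mixture of quark-gluon plasma and hadron gas. This mixture expands too quickly for equilibrium to be taken for granted, so a transport description is needed.

The transition has been treated with nucleation theory \cite{CK}, flavor rate equations \cite{Barz}, a cascade of plasma droplets \cite{Bertsch}, mean fields \cite{Bozek,Dan}, and hydrodynamics with gradient terms \cite{KSW}. Feng, Xu, and Greiner \cite{Feng1} set up a scheme for the parton cascade BAMPS \cite{BAMPS}, in which each cell holds both phases with a volume fraction. Its most complete version is the transition balance of Zhou {\it et al.} \cite{Zhou}, where conversions run in both directions at once. The macroscopic evolution at finite baryon chemical potential was worked out in Ref.~\cite{Feng2}.

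The scheme of Ref.~\cite{Zhou} has three limitations. First, it is formulated at constant temperature and chemical potential, and its microscopic version contains only gluons and pions, without particle flow. Quarks and finite baryon density are left open. Second, it takes the Gibbs condition as input. The transition probabilities are tuned to a hydrodynamic solution, using a free heat $dq$, an assumed equality of two volume ratios, and a rescaling of momenta. No $H$ theorem is available. Third, the sum of the pressure and the shear pressure must be positive, $P+\tilde\pi>0$, which required $\eta/s\approx0.04$ in the test presented there.

In this paper we remove these limitations. The main idea is to separate two things that happen at a phase boundary. Particles are converted by ordinary reactions, which conserve four-momentum. Volume and bag energy are exchanged by reflections from walls, which move so that the force on them vanishes. Neither process needs to know the temperature, the chemical potentials, or the expansion rate.

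Several ingredients are borrowed. The wall is that of the bag model \cite{Chodos}, and the pressure of reflected particles on a single moving wall is known from cosmology \cite{Lew1,Lew2}. Our closure at the walls is that of linear transport in random media \cite{LP,ALP}. Averaging over interfaces, with an entropy inequality, was developed for nonrelativistic Euler fluids in Refs.~\cite{AS,SGR,PA}, and nonrelativistic two-phase flow has been obtained from kinetic mixtures in Refs.~\cite{PRT,Cho}. To our knowledge the closed relativistic system and the results derived from it below are new.

Section~\ref{sec:model} defines the model and determines the wall velocity. Section~\ref{sec:balance} derives the transition balance and the $H$ theorem, and Sec.~\ref{sec:micro} gives the probabilities for a cascade. In Sec.~\ref{sec:gibbs} we prove that the Gibbs condition follows from the dynamics. Section~\ref{sec:test} treats the gluon-pion system, and Sec.~\ref{sec:summary} contains a summary and an outlook.

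\section{Kinetic description of QCD nucleation}
\label{sec:model}

We use the metric $(+,-,-,-)$ and write $x_\pm=\max(\pm x,0)$. The phases $a=p,h$ have volume fractions $\phi_p=\phi$ and $\phi_h=1-\phi$, with $0<\phi<1$. Each contains finitely many species $i$, with arbitrary masses, degeneracies $d_i$, and vectors $q_i$ of conserved charges. Let $f_i(x,p)$ be the occupation number inside the phase to which $i$ belongs. We drop the index $i$ and abbreviate
\begin{equation}
\int_a=\sum_{i\in a}d_i\int\frac{d^3p}{(2\pi)^3E}\,.
\end{equation}
With the bag constant $B>0$, the currents are
\begin{eqnarray}
N^\mu&=&\sum_a\phi_a\int_a p^\mu q f\,,\\
T^{\mu\nu}&=&\sum_a\phi_a\int_a p^\mu p^\nu f+B\phi\, g^{\mu\nu}\,,\label{tmunu}\\
S^\mu&=&-\sum_a\phi_a\int_a p^\mu H(f)\,.
\end{eqnarray}
Here $H=f\ln f\mp(1\pm f)\ln(1\pm f)$ for bosons and fermions, and $H=f\ln f-f$ for Boltzmann statistics. The Landau velocity of $T^{\mu\nu}$ is $U^\mu$. We consider differentiable solutions for which these moments are finite.

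In a single event the gradient of the indicator function of the partonic region is concentrated on the walls. Consider a wall element whose unit normal $\bm\omega$ points to the partonic side, and which moves with velocity $v$ along $\bm\omega$. It contributes a positive multiple of
\begin{equation}
k_\mu=(-v,\bm\omega)\,,\qquad p\cdot k=\bm p\cdot\bm\omega-vE\,,
\end{equation}
where $k\cdot k=v^2-1<0$. A hadron bubble grows if $v>0$. The event average defines a positive measure $dw$ on such vectors, with
\begin{equation}
\partial_\mu\phi=\int dw\,k_\mu\,.
\label{gradphi}
\end{equation}
We set $k_p=k$ and $k_h=-k$, so that a particle of phase $a$ approaches the wall if $p\cdot k_a<0$. Multiplying the Boltzmann equation by the indicator of phase $a$ and averaging, we obtain
\begin{equation}
p^\mu\partial_\mu(\phi_a f)=C+\int dw\,(p\cdot k_a)\,f_k\,.
\label{cons}
\end{equation}
Here $C$ is the collision term, including conversions, and $f_k$ is the distribution at wall elements of type $k$. The model consists of four assumptions that close this equation.

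(a) Particles arriving at a wall have the bulk distribution: $f_k=f$ for $p\cdot k_a<0$. This is molecular chaos for the walls.

(b) They are reflected elastically in the rest frame of the wall: $f_k(p)=f(Rp)$ for $p\cdot k_a>0$, where
\begin{equation}
Rp=p-2\,\frac{p\cdot k}{k\cdot k}\,k\,.
\label{refl}
\end{equation}
With Eq.~(\ref{gradphi}), Eq.~(\ref{cons}) then becomes
\begin{equation}
\phi_a\,p^\mu\partial_\mu f=C+\int dw\,(p\cdot k_a)_+\left[f(Rp)-f(p)\right].
\label{kin}
\end{equation}
The map $R$ is a Lorentz transformation with $R^2=1$. It preserves the positive mass shell and reverses the sign of $p\cdot k$. Hence, for any function $\psi(p)$,
\begin{equation}
\int_a(p\cdot k_a)\,\psi f_k=\int_a(p\cdot k_a)_-\left[\psi(Rp)-\psi(p)\right]f\,.
\label{weak}
\end{equation}
For $\psi=p^\nu$ the right-hand side is $W_ak_a^\nu/(k\cdot k)$, with
\begin{equation}
W_a(k)=2\int_a(p\cdot k_a)_-^2\,f\,.
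\end{equation}
Thus $W_a/(-k\cdot k)$ is the pressure of phase $a$ on the wall, as in Refs.~\cite{Lew1,Lew2}.

(c) The walls have no inertia and no tension. The two pressures must then differ by $B$:
\begin{equation}
G(k)\equiv W_p(k)-W_h(k)+B\,k\cdot k=0\,.
\label{force}
\end{equation}

(d) In the Landau frame the walls consist of an isotropic population with area $\mathcal A>0$ per unit volume, which represents the small bubbles, and an oriented part that accounts for $\nabla\phi$:
\begin{equation}
\int dw\,F(k)=\mathcal A\,\langle F(k(\bm\omega))\rangle+|\nabla\phi|\,F(k(\bm\omega_\phi))\,.
\label{measure}
\end{equation}
Here $\langle\cdot\rangle$ is the average over $\bm\omega$, $\bm\omega_\phi=\nabla\phi/|\nabla\phi|$, and $k(\bm\omega)$ solves Eq.~(\ref{force}). The area $\mathcal A$ may be any function of the local state, for example $4\phi(1-\phi)/L$ with a domain size $L$.

The spatial components of Eq.~(\ref{gradphi}) now hold identically. Its time component, with $D=U^\mu\partial_\mu$, gives
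\begin{equation}
D\phi+v(\bm\omega_\phi)\,|\nabla\phi|=-\mathcal A\,\langle v\rangle\,.
\label{phi}
\end{equation}
Equations (\ref{kin}), (\ref{force}), and (\ref{phi}) form a closed and covariant system, provided that Eq.~(\ref{force}) determines $v$.

We now show that it does. {\it For any distributions of finite energy with a nonvanishing parton part, and for each $\bm\omega$, Eq.~(\ref{force}) has exactly one solution $v\in(-1,1)$. Moreover, Eq.~(\ref{phi}) propagates $\phi$ inside the light cone.}

At $v=1$ we have $W_h=0$ and $G=W_p>0$. Near $v=-1$ we use $(p\cdot k)_-\le(1+v)E$. It gives $W_p=O((1+v)^2)$, while $B\,k\cdot k=-B(1-v)(1+v)$, so $G<0$ there. Thus a zero exists.

The function $G$ is continuously differentiable, and
\begin{eqnarray}
V^\mu&\equiv&-\frac14\frac{\partial G}{\partial k_\mu}=I^\mu-\frac B2k^\mu\,,\\
I^\mu&=&\sum_a\int_a(p\cdot k_a)_-\,p^\mu f\,.
\end{eqnarray}
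At a zero we have $W_p>0$, so $I^\mu$ is a nonzero, future-directed causal vector. Since $G$ is homogeneous of degree two in $k$, we also have $k\cdot V=-G/2=0$. Therefore
\begin{equation}
V\cdot V=I\cdot I-\frac{B^2}{4}\,k\cdot k>0\,.
\end{equation}
The four-velocity $t^\mu$ of the wall obeys $t\cdot k=0$, so $t\cdot V=t\cdot I>0$. Hence $V^\mu$ is timelike and future directed. It follows that $\partial G/\partial v=4V^0>0$ at every zero, and there can be only one.

Implicit differentiation of $G=0$ shows that the function $\bm\xi\mapsto|\bm\xi|\,v(\bm\xi/|\bm\xi|)$ has the gradient $\bm V/V^0$. This is the characteristic velocity of Eq.~(\ref{phi}), and it is smaller than one. Equation (\ref{phi}) contains no derivatives of $f$, so the principal part of the full system is triangular. Its characteristic directions are $p^\mu$ and $V^\mu$, and all of them are causal. No condition on the sign of $P+\tilde\pi$, or on the distance from equilibrium, has entered.

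\section{Transition balance and the second law}
\label{sec:balance}

Let $r$ label reactions that conserve four-momentum and charges. They include scatterings within a phase and conversions such as $gg\leftrightarrow\pi\pi$, $q\bar q\leftrightarrow K\bar K$, or $qqq\leftrightarrow N\pi$. We take the usual collision term \cite{dG}, defined by
\begin{equation}
\sum_a\int_a\psi\,C=\sum_r\rho_r\int d\Gamma_r\,(F_{\rm in}-F_{\rm out})(\psi_{\rm out}-\psi_{\rm in})\,.
\label{coll}
\end{equation}
The measure $d\Gamma_r$ is the invariant phase space times the squared matrix element, and $\psi_{\rm in}$ is the sum of $\psi$ over the incoming particles. Further, $F_{\rm in}=\prod_{\rm in}f\prod_{\rm out}(1\pm f)$, and $F_{\rm out}$ is obtained by exchanging the two sides. For Boltzmann statistics the factors $1\pm f$ are omitted.

The weight $\rho_r>0$ is the fraction of the volume in which the reaction takes place. It equals $\phi_a$ inside a phase. For a conversion it is the fraction taken by the contact layer around the walls. Detailed balance means that $\rho_r\,d\Gamma_r$ is the same for both directions.

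{\it Energy, momentum, and charges are conserved exactly.} For $\psi=q$, both Eq.~(\ref{weak}) and Eq.~(\ref{coll}) vanish, so $\partial_\mu N^\mu=0$. For $\psi=p^\nu$, let $T_a^{\mu\nu}$ be the tensor of phase $a$, including $Bg^{\mu\nu}$ for the partons. Equations (\ref{gradphi}), (\ref{weak}), and (\ref{force}) give
\begin{equation}
\partial_\mu(\phi_aT_a^{\mu\nu})=Q_a^\nu-\int dw\,P_w\,k_a^\nu\,,
\label{phasebal}
\end{equation}
where $Q_a^\nu=\int_ap^\nu C$ and $P_w=W_h/(-k\cdot k)$. Since $Q_p^\nu=-Q_h^\nu$ and $k_p=-k_h$, the sum over the phases is $\partial_\mu T^{\mu\nu}=0$.

Equation (\ref{phasebal}) is the transition balance, and it takes the place of the two energy balances postulated in Ref.~\cite{Zhou}. The term $Q_a^\nu$ is the difference of what forward and backward conversions carry. The last term is the work done by the walls. The bag energy reaches the particles through the Doppler shift in Eq.~(\ref{refl}), so neither $dq$ nor a rescaling of momenta is needed.

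{\it The entropy production is nonnegative.} We multiply Eq.~(\ref{kin}) by $H'(f)$ and add $H(f)\,p\cdot\partial\phi_a$. The change of variables $p\to Rp$ gives
\begin{equation}
\int_a(p\cdot k_a)H(f)=\int_a(p\cdot k_a)_+\left[H(f)-H(f\circ R)\right].
\end{equation}
We also have $H'_{\rm in}-H'_{\rm out}=\ln(F_{\rm in}/F_{\rm out})$. Together these give $\partial_\mu S^\mu=\sigma=\sigma_c+\sigma_w$, with
\begin{eqnarray}
\sigma_c&=&\sum_r\rho_r\int d\Gamma_r\,(F_{\rm in}-F_{\rm out})\ln\frac{F_{\rm in}}{F_{\rm out}}\ge0\,,\label{sigc}\\
\sigma_w&=&\sum_a\int dw\int_a(p\cdot k_a)_+\,b(f\circ R,f)\ge0\,.\label{sigw}
\end{eqnarray}
Here $b(x,y)=H(x)-H(y)-H'(y)(x-y)$, which is nonnegative because $H$ is convex. The second inequality is a version of the Darroz\`es-Guiraud inequality for walls \cite{DG}.

We call a set of reactions complete if its only collision invariants are $p^\mu$ and the charges. Three conditions suffice, for rates that are positive on the allowed phase space:

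(i) All pairs within a phase scatter elastically. This leaves the invariants $\nu_i-\beta_a\cdot p$ \cite{dG}.

(ii) There is a conversion with at least two particles on each side. Its total momentum ranges over an open set, which forces $\beta_p^\mu=\beta_h^\mu$.

(iii) No combination of particle numbers other than the charges is conserved. This gives $\nu_i=\alpha\cdot q_i$.

{\it For a complete set of reactions, a state with $H'(f)$ finite and continuous has $\sigma=0$ if and only if it obeys the Gibbs condition.} Indeed, $\sigma_c=0$ means that $H'(f)$ is a collision invariant,
\begin{equation}
H'(f)=-\beta_\mu p^\mu+\alpha\cdot q\,.
\end{equation}
Both phases are then thermal, with the same velocity, the same temperature $T=1/\beta$, and the same chemical potentials $\mu=T\alpha$. Next, $\sigma_w=0$ requires $U\cdot Rp=U\cdot p$, that is, $v(\bm\omega)=0$ in the Landau frame. At $v=0$ the function $W_a$ is the kinetic pressure of phase $a$, so Eq.~(\ref{force}) reads $P_p=P_h$. Conversely, if $P_p=P_h$ for such thermal distributions, then $v=0$ is the unique solution of Eq.~(\ref{force}), and both parts of $\sigma$ vanish.

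We note that a Gibbs state with constant $T$, $\mu$, and $U^\mu$ is an exact solution for {\it any} profile with $D\phi=0$. Particles therefore do not leak from one phase into the other along $\nabla\phi$, although particle flow is fully included.

\section{Microscopic scheme}
\label{sec:micro}

Equation (\ref{cons}) is an equation for the particle densities $\phi_af$, and it translates directly into the stochastic method of Ref.~\cite{BAMPS}. Each cell carries its test particles and the number $\phi$. One computes $W_a$ as sums over the particles, solves Eq.~(\ref{force}), and advances $\phi$ by Eq.~(\ref{phi}). During a time step $\Delta t$, a particle of phase $a$ is reflected, $p\to Rp$, by a wall element in $dw$ with probability
\begin{equation}
dP_{\rm wall}=\frac{(p\cdot k_a)_-\,\Delta t}{\phi_aE}\,dw\,.
\end{equation}
A reaction has the probability
\begin{equation}
P_r=\frac{\rho_r}{\prod_{\rm in}\phi_a}\,P_r^{(0)}\,,
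\end{equation}
where $P_r^{(0)}$ is its ordinary probability in a cell filled by a single phase. The denominator converts cell densities to densities inside the phases.

The same rules apply in an expansion and in a compression. Reactions conserve four-momentum event by event, and reflections balance the change of the bag term on average.

\section{Emergence of the Gibbs condition}
\label{sec:gibbs}

From here on we use Boltzmann statistics, as in Ref.~\cite{Zhou}, and work in the Landau frame. Then $b(x,y)=x\ln(x/y)-x+y$. Let $e$, $n$, and $s$ be the densities of energy, charges, and entropy, and put $X=(-e,n)$.

For $\lambda=(\beta,\alpha)$ we define
\begin{equation}
M_\lambda=e^{-\beta E+\alpha\cdot q}\,,\quad
\Xi_a(\lambda)=\int_aE\,M_\lambda-\delta_{ap}\,\beta B\,.
\end{equation}
Then $\Xi_a=\beta P_a$ and $X_a\equiv\nabla_\lambda\Xi_a=(-e_a,n_a)$. We assume that the charges of each phase span the charge space, so that the Hessians $\chi_a$ of $\Xi_a$ are positive definite.

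The coexistence region $\mathcal M$ is the set of all
\begin{equation}
X=\sum_a\bar\phi_aX_a(\bar\lambda)\,,\qquad \Xi_p(\bar\lambda)=\Xi_h(\bar\lambda)\,,
\label{lever}
\end{equation}
with $0<\bar\phi<1$ and positive latent heat, $e_p>e_h$. The point $\bar\lambda$ minimizes the strictly convex function $\sum_a\bar\phi_a\Xi_a-\lambda\cdot X$. It therefore also minimizes $\max_a\Xi_a-\lambda\cdot X$, and so $\bar\lambda$ and $\bar\phi$ are determined by $X$.

With $\chi=\sum_a\bar\phi_a\chi_a$ and $J=X_p-X_h$, the Jacobian determinant of Eqs.~(\ref{lever}) is $-\det\chi\;(J\cdot\chi^{-1}J)\ne0$. Hence $\mathcal M$ is open, and $\bar\lambda$, $\bar\phi$, the pressure $\bar P$, and the entropy density $\bar s=\bar\beta\bar P-\bar\lambda\cdot X$ are smooth functions of $X$. They obey $d\bar s=-\bar\lambda\cdot dX$. This is the Maxwell construction, and we denote its ideal currents by $\bar T^{\mu\nu}$ and $\bar N^\mu$.

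For any state and any $\lambda$, inserting the definitions gives
\begin{eqnarray}
K(\lambda)&\equiv&\sum_a\phi_a\int_aE\,b(f,M_\lambda)\nonumber\\
&=&\sum_a\phi_a\Xi_a(\lambda)-\lambda\cdot X-s\,.
\label{K}
\end{eqnarray}
We need two values of this relative entropy. The first is $\Delta=K(\bar\lambda)=\bar s-s$, the entropy missing to full phase equilibrium. The second is the minimum $K_*=K(\lambda_*)\le\Delta$. The distribution $M_*=M_{\lambda_*}$ has the energy and charges of $f$ at the actual $\phi$. In general the pressures at $\lambda_*$ differ, and we write $\delta P=P_p(\lambda_*)-P_h(\lambda_*)$.

We express the speed of the transition by a length $\ell$, requiring
\begin{equation}
\sigma_c\ge K_*/\ell\,,\qquad \mathcal A\ge1/\ell\,.
\label{hyp}
\end{equation}
The first inequality holds for the relaxation-time collision term \cite{AW}
\begin{equation}
C=-\frac{\phi_a\,p\cdot U}{\tau_R}\,(f-M_*)\,,\qquad \tau_R\le\ell\,.
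\label{rta}
\end{equation}
This term converts partons and hadrons into each other, and it conserves four-momentum and charges. Its entropy production is $\tau_R^{-1}\sum_a\phi_a\int_aE\,[b(f,M_*)+b(M_*,f)]\ge K_*/\tau_R$.

Consider any set of states in which $X$, $\phi$, and $\lambda_*$ range over compact subsets of $\mathcal M$, $(0,1)$, and $\{\beta>0\}$, and in which $\Delta\le\Delta_{\max}$. We call such a set bounded. Below we use units with $B=1$. The letters $c$, $c'$, etc.\ denote positive constants that depend on the set and the species, but not on $\ell$.

{\it On a bounded set, Eq.~(\ref{hyp}) implies, at every point of an arbitrary flow,}
\begin{eqnarray}
&&|T^{\mu\nu}-\bar T^{\mu\nu}|^2+|N^\mu-\bar N^\mu|^2+|\phi-\bar\phi|^2\nonumber\\
&&\qquad\le c\,\Delta\le c'\,\ell\,\sigma\,.
\label{main}
\end{eqnarray}
The proof has four steps.

First, we bound moments by the relative entropy, in the manner of Ref.~\cite{BV}. For $x,y\ge0$, Young's inequality gives $|x-1|y\le b(x,1)+e^y-1-y$. Let $\lambda$ be $\bar\lambda$ or $\lambda_*$. We put $x=f/M_\lambda$ and $y=ty_0$, where $y_0=\beta(1+E)/2$ and $0<t\le1$. Then $e^y-1-y\le t^2e^{y_0}$, and $M_\lambda e^{y_0}$ is integrable. Integrating with the weight $\phi_aEM_\lambda$ and choosing $t^2=K(\lambda)/\Delta_{\max}$, we obtain
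\begin{equation}
\sum_a\phi_a\int_aE(1+E)\,|f-M_\lambda|\le c\,K(\lambda)^{1/2}\,.
\label{pinsker}
\end{equation}
Comparing $e$ from Eq.~(\ref{tmunu}) with Eq.~(\ref{lever}) gives
\begin{equation}
(\bar\phi-\phi)(e_p-e_h)=\sum_a\phi_a\int_aE^2(f-M_{\bar\lambda})\,.
\label{lag}
\end{equation}
Thus $|\phi-\bar\phi|\le c\Delta^{1/2}$. Together with Eq.~(\ref{pinsker}), this proves the first inequality in (\ref{main}).

Second, the minimum property of $\bar\lambda$ gives $\bar s\le\sum_a\bar\phi_a\Xi_a(\lambda_*)-\lambda_*\cdot X$. By Eq.~(\ref{K}), this is $\Delta\le K_*+(\bar\phi-\phi)\beta_*\delta P$. The bound on $|\phi-\bar\phi|$ then yields
\begin{equation}
\Delta\le2K_*+c\,(\delta P)^2\,.
\label{step2}
\end{equation}

Third, a pressure difference makes the walls move. Since $|p\cdot k|\le2E$, Eq.~(\ref{pinsker}) shows that $G$ changes by at most $cK_*^{1/2}$ when $f$ is replaced by $M_*$. For $M_*$, the function $G$ equals $\delta P$ at $v=0$, and $\partial G/\partial v$ is bounded on $[-1,1]$. Equation (\ref{force}) therefore gives, for every $\bm\omega$,
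\begin{equation}
(\delta P)^2\le c\left[v(\bm\omega)^2+K_*\right].
\label{step3}
\end{equation}

Fourth, moving walls produce entropy. For fixed $\bm\omega$, let $\|g\|^2=\sum_a\int_a(p\cdot k_a)_+\,g^2$. We use $b(x,y)\ge(\sqrt x-\sqrt y)^2$ twice. In Eq.~(\ref{sigw}) it gives
\begin{equation}
\sigma_w\ge\mathcal A\left\langle\|\sqrt{f\circ R}-\sqrt f\|^2\right\rangle.
\end{equation}
In Eq.~(\ref{K}) it shows that $\|\sqrt f-\sqrt{M_*}\|$ and $\|(\sqrt f-\sqrt{M_*})\circ R\|$ are at most $cK_*^{1/2}$. By the triangle inequality,
\begin{equation}
\left\langle\|\sqrt{M_*\circ R}-\sqrt{M_*}\|^2\right\rangle\le c\left(\frac{\sigma_w}{\mathcal A}+K_*\right).
\label{triangle}
\end{equation}
To bound the left-hand side from below, we use the energy after reflection,
\begin{equation}
(Rp)^0=E-\frac{2v\,(p\cdot k)}{1-v^2}\,.
\label{doppler}
\end{equation}
Take the phase $a$ from which the wall recedes, and let $p_n$ be the momentum component pointing from the wall into that phase. For $p_n>0$ we have $p\cdot k_a=p_n+|v|E\ge p_n$ and $(Rp)^0\ge E+2|v|p_n$. Hence
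\begin{eqnarray}
\sqrt{M_*}-\sqrt{M_*\circ R}&\ge&\sqrt{M_*}\,(1-e^{-\beta_*|v|p_n})\nonumber\\
&\ge&|v|\sqrt{M_*}\,(1-e^{-\beta_*p_n})\,,
\end{eqnarray}
where the last step uses concavity and $|v|\le1$. The left-hand side of Eq.~(\ref{triangle}) is thus at least $c\langle v^2\rangle$.

Combining this with Eqs.~(\ref{step2}) and (\ref{step3}), we find $\Delta\le c(K_*+\sigma_w/\mathcal A)$. By Eq.~(\ref{hyp}) this is at most $c\,\ell\sigma$, which completes the proof of Eq.~(\ref{main}).

We now turn to homogeneous flows. In these, the state in the local rest frame depends only on the proper time $\tau$ and is even in $\bm p$. The velocity gradient is a given continuous symmetric matrix $u_{jl}(\tau)$ with trace $\theta$. Examples are Bjorken flow \cite{Bjorken}, with $u_{zz}=1/\tau$, and Hubble flow, with $u_{jl}=\delta_{jl}/\tau$. For $\tau<0$ both are compressions. The balance laws are
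\begin{equation}
\dot e=-\theta e-T^{jl}u_{jl}\,,\quad \dot n=-\theta n\,,\quad \dot s=-\theta s+\sigma\,.
\label{hom}
\end{equation}
Let $X_{\rm id}(\tau)$ solve the first two equations with $T^{jl}=\bar P\delta_{jl}$, and suppose that it stays in $\mathcal M$ on $[\tau_0,\tau_1]$. This is the isentropic motion along the first-order line studied in Ref.~\cite{Feng2}, during which $T$ and $\mu$ change.

{\it Let Eq.~(\ref{hyp}) hold for states near this path, and let $X(\tau_0)=X_{\rm id}(\tau_0)$. If $\ell$ and $\Delta_0=\Delta(\tau_0)$ are below fixed thresholds, every solution obeys on $[\tau_0,\tau_1]$}
\begin{eqnarray}
\Delta^{1/2}&\le&\Delta_0^{1/2}\,e^{-(\tau-\tau_0)/(c\ell)}+c'\ell\,,\label{conv1}\\
|X-X_{\rm id}|&\le&c'\ell\,.\label{conv2}
\end{eqnarray}
Here the constants may also depend on the flow and the time interval.

To prove this, choose a compact tube around $X_{\rm id}$ inside $\mathcal M$, and consider the states in it with $\Delta\le\delta$. Equations (\ref{pinsker}) and (\ref{lag}) at $\lambda=\bar\lambda$ need no assumption on $\phi$ or $\lambda_*$. They show that $\phi$ is close to $\bar\phi$ for small $\delta$. The implicit function theorem then gives $\lambda_*$ close to $\bar\lambda$. These states therefore form a bounded set.

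As long as the solution is in this set, $d\bar s=-\bar\lambda\cdot dX$ and Eqs.~(\ref{hom}) and (\ref{main}) give
\begin{eqnarray}
\dot\Delta&=&-\theta\Delta-\bar\beta\,(T^{jl}-\bar P\delta_{jl})\,u_{jl}-\sigma\label{Ddot}\\
&\le&c_1\Delta^{1/2}-\Delta/(c_2\ell)\,.\nonumber
\end{eqnarray}
This is a linear differential inequality for $\Delta^{1/2}$, and it integrates to Eq.~(\ref{conv1}). The equation for $X$ differs from the ideal one by a term of order $\Delta^{1/2}$, whose time integral is at most $c\ell$. Gronwall's lemma gives Eq.~(\ref{conv2}). For $\Delta_0\le\delta/4$ and small $\ell$, these two bounds keep the solution strictly inside the set. They therefore hold up to $\tau_1$.

Some comments are in order. First, by Eq.~(\ref{main}), $\phi$ and the stress also approach their ideal values, with an error of order $\ell$ after an initial layer. Second, the sign of $\theta$ plays no role, and it may change during the evolution. Third, the limit does not depend on $\mathcal A$ or on the reaction rates. Fourth, for $u_{jl}=0$ the term $c_1\Delta^{1/2}$ is absent, so a perturbed Gibbs state relaxes exponentially.

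\section{Test for gluons and pions}
\label{sec:test}

We finally compute the corrections of first order in $\ell$ by a Chapman-Enskog expansion, using Eq.~(\ref{rta}). This expansion is formal, as usual, and Sec.~\ref{sec:gibbs} does not rely on it. In a homogeneous flow, Eq.~(\ref{kin}) reads
\begin{eqnarray}
&&\phi_a\left(\partial_\tau-u_{jl}\,p_l\frac{\partial}{\partial p_j}\right)f=-\frac{\phi_a}{\tau_R}(f-M_*)\nonumber\\
&&\qquad+\frac{\mathcal A}{E}\left\langle(p\cdot k_a)_+(f\circ R-f)\right\rangle.
\label{homkin}
\end{eqnarray}
We write $f=M_*+\delta f$, where $\delta f$ and $v$ are of order $\ell$. By rotational invariance the bulk and shear parts decouple.

The bulk part can be given for any particle content. Here $\delta f$ is isotropic and drops out of the wall term at leading order, and $v=-\dot\phi/\mathcal A$. Equation (\ref{doppler}) gives $M_*\circ R-M_*=2\beta v\,(\bm p\cdot\bm\omega)M_*$. With $\langle(\bm p\cdot\bm\omega)_+^2\rangle=\bm p^2/6$ we obtain $\delta f=-\tau_RM_*y_a$, where
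\begin{equation}
y_a=\dot\alpha\cdot q-\dot\beta E+\left(\theta+\frac{\dot\phi_a}{\phi_a}\right)\frac{\beta\bm p^2}{3E}\,.
\end{equation}
The time derivatives are those of the ideal motion, fixed by $\chi\dot\lambda+J\dot\phi=\theta\,(e+\bar P,-n)$ and $J\cdot\dot\lambda=0$.

By Eq.~(\ref{Ddot}), the bulk viscosity obeys $\zeta\theta^2=T\sigma$ at leading order. We expand $\sigma$ to second order, using $\langle(\bm p\cdot\bm\omega)_+^3\rangle=|\bm p|^3/8$ and $\beta\int_a|\bm p|^3M_*=4\int_aE|\bm p|M_*$. The result is
\begin{equation}
\zeta=T\tau_R\sum_a\phi_a\int_aE\,M_*\frac{y_a^2}{\theta^2}+\frac{Z}{\mathcal A}\,\frac{\dot\phi^2}{\theta^2}\,,
\label{zeta}
\end{equation}
with $Z=\sum_a\int_aE|\bm p|M_*$. The second term is the friction of the walls. It does not depend on the collision term, so it is a lower bound on $\zeta$ for any complete set of reactions.

Now take massless gluons and pions without charges, the system of Ref.~\cite{Zhou}. Let $\epsilon_g$ and $\epsilon_\pi$ be their kinetic energy densities. At $T_c$ these are proportional to $d_g$ and $d_\pi$, with $\epsilon_g-\epsilon_\pi=3B$ and $Z=\epsilon_g+\epsilon_\pi$. We write $d_\phi=\phi d_g+(1-\phi)d_\pi$ and denote the enthalpy density $e+\bar P$ by $w_m$. The ideal motion is $\dot\beta=0$ and $\dot\phi=-\theta d_\phi/(d_g-d_\pi)$. Equation (\ref{zeta}) becomes
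\begin{equation}
\zeta=\frac{w_m}{(d_g-d_\pi)^2}\left[\frac{d_gd_\pi\,\tau_R}{3\phi(1-\phi)}+\frac{3(d_g+d_\pi)\,d_\phi}{4\mathcal A}\right].
\label{zetagp}
\end{equation}

For massless particles $T^\mu_{\ \mu}=4B\phi$, so the bulk pressure is exactly $\Pi=-\frac43B(\phi-\bar\phi)$. The matching condition for $T_*=1/\beta_*$ is $e-B\phi\propto d_\phi T_*^4$. With $\Pi=-\zeta\theta$ these relations give the delay of the transition and the supercooling,
\begin{equation}
\phi-\bar\phi=\frac{3\zeta\theta}{4B}\,,\qquad \frac{T_*-T_c}{T_c}=-\frac{\zeta\theta}{w_m}\,.
\label{super}
\end{equation}
In a compression the same formulas describe superheating.

These results can be checked without expanding $f$. For isotropic distributions $W_{g,\pi}=\epsilon_{g,\pi}(1\pm v)^3/3$, the single-wall result of Ref.~\cite{Lew2}. In Hubble flow the moments then close exactly:
\begin{eqnarray}
&&W_g-W_\pi=B(1-v^2)\,,\qquad\dot\phi=-\mathcal Av\,,\\
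&&\frac{d(\phi_a\epsilon_a)}{d\tau}=-\frac43\theta\phi_a\epsilon_a-\frac{\dot\phi_aW_a}{1-v^2}-\phi_a\frac{\epsilon_a-\epsilon_a^*}{\tau_R}\,,\quad
\end{eqnarray}
where $\epsilon_a^*$ belongs to $M_*$. At leading order the last equation gives $\epsilon_a/\epsilon_a^*-1=-\frac43\tau_R(\theta+\dot\phi_a/\phi_a)$. Inserting this in the linearized force balance reproduces $T_*-T_c$ of Eq.~(\ref{super}), with $\zeta$ from Eq.~(\ref{zetagp}).

For the shear part, let $Y(\bm n)=(u_{jl}-\theta\delta_{jl}/3)\,n_jn_l$. We put $\delta f=\beta EM_*z_aY(\hat{\bm p})$ and $v=v_2Y(\bm\omega)$. Reflection from isotropic walls at rest is isotropic scattering, with $\langle(\hat{\bm p}\cdot\bm\omega)_+\rangle=1/4$. Furthermore, $\langle(\hat{\bm p}\cdot\bm\omega)_+^2Y(\bm\omega)\rangle=Y(\hat{\bm p})/15$. Equations (\ref{homkin}) and (\ref{force}) reduce to
\begin{eqnarray}
&&\gamma_az_a=-\phi_a\pm\tfrac{2}{15}\mathcal Av_2\,,\qquad\gamma_a=\frac{\phi_a}{\tau_R}+\frac{\mathcal A}{4}\,,\\
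&&Zv_2=-\tfrac{8}{15}(\epsilon_gz_g-\epsilon_\pi z_\pi)\,,
\end{eqnarray}
with the upper sign for gluons. The shear viscosity is $\eta=-\frac4{15}\sum_a\phi_a\epsilon_az_a$, which gives
\begin{equation}
\eta=\frac4{15}\left[\sum_a\frac{\phi_a^2\epsilon_a}{\gamma_a}-\frac{\left(\frac{\phi_g\epsilon_g}{\gamma_g}-\frac{\phi_\pi\epsilon_\pi}{\gamma_\pi}\right)^2}{\sum_a\frac{\epsilon_a}{\gamma_a}+\frac{225Z}{16\mathcal A}}\right].
\label{eta}
\end{equation}
It is positive by the Cauchy-Schwarz inequality. For $\mathcal A\tau_R\to0$ it tends to the familiar value $w_m\tau_R/5$, and the walls reduce it below this value.

In Bjorken flow, Eqs.~(\ref{lever}) and (\ref{hom}) give exactly
\begin{equation}
\frac{d\bar\phi}{d\tau}=-\left(\frac{e_\pi+\bar P+\tilde\pi+\Pi}{e_g-e_\pi}+\bar\phi\right)\frac1\tau\,,
\label{bjorken}
\end{equation}
where $\tilde\pi$ is the shear pressure and $e_g$, $e_\pi$ are taken at $T_c$. At first order $\tilde\pi=-4\eta/(3\tau)$ and $\Pi=-\zeta/\tau$. If $\Pi$ and $\phi-\bar\phi$ are neglected, Eq.~(\ref{bjorken}) is the equation for the gluon fraction to which the probabilities of Ref.~\cite{Zhou} were tuned. Here it is a consequence of the kinetic equation, and Eqs.~(\ref{zetagp}) and (\ref{super}) supply its corrections. The bracket equals $(e+T^{zz})/(4B)$, which is positive for every distribution. The transition thus proceeds also when $P+\tilde\pi<0$.

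\section{Summary and outlook}
\label{sec:summary}

We have formulated the transition balance between partons and hadrons as a closed kinetic equation, for any species and any chemical potentials. The equation has causal characteristics, conserves energy, momentum, and charges, and has an $H$ theorem whose equilibria are the Gibbs states. The heat $dq$, the assumption on the volume ratios, the rescaling of momenta, and the condition $P+\tilde\pi>0$ of Ref.~\cite{Zhou} are no longer needed. The Gibbs condition follows from the dynamics, with the error bounds (\ref{main}), (\ref{conv1}), and (\ref{conv2}).

The results have a definite scope. Assumptions (a)--(d) define a model and are not derived from QCD, and the wall area and the reaction rates are its inputs. The bounds of Sec.~\ref{sec:gibbs} are estimates on solutions, whose existence theory we have not addressed. They use Boltzmann statistics and exclude the end points $\phi=0,1$. They also rest on the inequality (\ref{hyp}), which we have verified for the relaxation-time term but not for general reaction integrals. No simulation has been performed.

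The next steps are to implement Sec.~\ref{sec:micro} in a cascade with quarks and baryons, and to give the walls a surface tension. The latter would add a nucleation barrier and an evolution equation for $\mathcal A$.

\end{document}
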